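\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand\lref[1]{Lemma~\ref{lem:#1}}
\newcommand\tref[1]{Theorem~\ref{thm:#1}}
\newcommand\corref[1]{Corollary~\ref{cor:#1}}
\newcommand\conjref[1]{Conjecture~\ref{conj:#1}}
\newcommand\PP{\mathbb{P}}
\newcommand\Bin{\mathrm{Bin}}
\newcommand\Maj{\mathrm{Maj}}

\title{The Manickam--Mikl\'{o}s--Singhi Problem for Bernoulli Sums Near One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Manickam--Mikl\'{o}s--Singhi conjecture on nonnegative $k$-sums has recently been proved. Its extension to all densities and thresholds is still open, and in the limit it becomes a conjecture of Cs\'{o}ka: among the convex combinations of independent Bernoulli variables with parameter $p$, an unweighted average is the most likely to reach a given threshold $t \geq p$. We prove Cs\'{o}ka's conjecture for all $p \leq t$ whenever $1/2 < t \leq t_0$, where $t_0 > 1/2$ is an absolute constant. For $p > 1/2$ the optimal average has $m$ terms, where $m$ is the largest odd integer not exceeding $1/(2t-1)$, so infinitely many different averages occur.

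We also prove the conjecture for every $t > 1/2$ in an explicit range of $p$. Together, these results settle it for $t > 1/2$ outside finitely many trapezoids along the diagonal $p=t$. As a consequence, we find the exact minimum probability that a nonnegatively weighted Bernoulli sum reaches its mean when $p$ is slightly less than $1/2$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Manickam, Mikl\'{o}s, and Singhi \cite{mm, ms} asked how few $k$-element subsets of $n$ real numbers with nonnegative sum can themselves have nonnegative sum. They predicted the answer $\binom{n-1}{k-1}$ for $n \geq 4k$. This was established for $n \geq 33k^2$ by Alon, Huang, and Sudakov \cite{ahs}, for $n \geq 8k^2$ by Chowdhury, Sarkis, and Shahriari \cite{css}, and for $n \geq 10^{46}k$ by Pokrovskiy \cite{pok}. Three recent papers \cite{fc, third, wl} prove it in full.

Throughout this range the extremal example singles out one number. For larger values of $k/n$ other examples do better, and the main remaining problem is to identify the best one. The following conjecture offers an answer for every density and every threshold.

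\begin{conjecture}[Kikuta--Ruckle, \cite{kr, afk}]
\label{conj:KR}
Let $1 \leq k \leq n$ and $0 < t \leq 1$. Among all sequences of $n$ nonnegative real numbers with sum $1$, the number of $k$-element subsets with sum at least $t$ is maximized by a sequence whose nonzero terms are equal.
\end{conjecture}

After negating, translating, and scaling the numbers, the problem of Manickam, Mikl\'{o}s, and Singhi is the case in which $t$ is slightly greater than $k/n$. In that case \conjref{KR} is a conjecture of Ahlswede and Khachatrian \cite{ak}. For general $t$, it asks for the largest $k$-uniform hypergraph with fractional matching number at most $1/t$, which is also the allocation problem of distributed storage \cite{afhrrs, ldh}.

Letting $n \to \infty$ with $k/n \to p$ leads to a statement about independent trials.

\begin{conjecture}[Cs\'{o}ka, \cite{csoka}]
\label{conj:csoka}
Let $0 < p \leq t \leq 1$, and let $X_1, X_2, \ldots$ be independent Bernoulli variables with parameter $p$. Over all $n$ and all nonnegative $a_1, \ldots, a_n$ with sum $1$, the probability $\PP(\sum_i a_i X_i \geq t)$ is maximized by weights whose nonzero terms are equal.
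\end{conjecture}

We study thresholds $t > 1/2$. Here the sets of weight at least $t$ form an intersecting family. If $p \leq 1/2$, the biased Erd\H{o}s--Ko--Rado theorem \cite{fflo} therefore bounds the probability by $p$, and one nonzero weight is optimal. If $p > 1/2$, a majority vote may do better. For odd $m$, write
\[
\Maj_m(p) = \PP(\Bin(m,p) > m/2).
\]
This is the probability of reaching $t$ with $m$ equal weights, provided that $(m+1)/(2m) \geq t$. Accordingly, let $m(t)$ be the largest odd integer with $m(t) \leq 1/(2t-1)$. The graph of $m(t)$ is a staircase whose steps accumulate at $t = 1/2$.

Fokkink, Meester, and Pelekis \cite{fmp} proved \conjref{csoka} in several ranges of $p$ and $t$. The first step of the staircase, where $t > 2/3$ and $m(t) = 1$, corresponds under complementation to a conjecture of Milojevi\'{c} and Sudakov (see \cite[Conjecture 2]{wl}). They conjectured that $\PP(\sum_i a_i X_i \geq p) \geq p$ for $p \leq 1/3$, and Wen and Lv \cite{wl} proved this for $p$ up to a constant slightly greater than $1/4$. We know of no earlier result that treats infinitely many steps.

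The difficulty is concentrated near the diagonal $p = t$. There the law of large numbers does not rule out many small weights. Moreover, when $m = m(t)$ is large, the conjectured optimum exceeds $1/2$ by an amount of order $m^{-1/2}$, which is also the order of the error in the normal approximation for $m$ terms.

Our first theorem applies to every step of the staircase. Our second, which is the main result, reaches the diagonal on all but finitely many steps.

\begin{theorem}
\label{thm:explicit}
Let $1/2 < t \leq 1$ and $B = \lfloor 1/(2t-1) \rfloor + 1$. If $0 \leq 2p-1 \leq 1/(B+1)$, then all nonnegative $a_1, \ldots, a_n$ with sum $1$ satisfy
\begin{equation}
\label{main}
\PP\Big(\sum_{i=1}^n a_i X_i \geq t\Big) \leq \Maj_{m(t)}(p).
\end{equation}
\end{theorem}

\begin{theorem}
\label{thm:half}
There is an absolute constant $t_0 > 1/2$ such that \eqref{main} holds for all nonnegative $a_1, \ldots, a_n$ with sum $1$ whenever $1/2 < t \leq t_0$ and $1/2 \leq p \leq t$. Hence, \conjref{csoka} is true for all $p \leq t$ when $1/2 < t \leq t_0$.
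\end{theorem}

Equality holds in \eqref{main} for $m(t)$ equal weights. \tref{half} answers the question of Milojevi\'{c} and Sudakov at the other end of the interval $0<p<1/2$. It also gives an asymptotic form of \conjref{KR}.

\begin{corollary}
\label{cor:mean}
Let $1 - t_0 < p < 1/2$, and let $m$ be the largest odd integer less than $1/(1-2p)$. The minimum of $\PP(\sum_i a_i X_i \geq p)$, over all $n$ and all nonnegative $a_1, \ldots, a_n$ with sum $1$, equals $\Maj_m(p)$.
\end{corollary}

\begin{corollary}
\label{cor:ksums}
Fix $1/2 \leq p < t \leq t_0$, and let $n \to \infty$ with $k/n \to p$. Over all sequences of $n$ nonnegative numbers with sum $1$, the maximum proportion of $k$-element subsets with sum at least $t$ tends to $\Maj_{m(t)}(p)$.
\end{corollary}

We do not prove \conjref{csoka} in full. For $t > 1/2$, our results leave out the trapezoids
\[
\frac{1}{B} < 2t-1 \leq \frac{1}{B-1}, \qquad \frac{1}{B+1} < 2p-1 \leq 2t-1
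\]
for finitely many $B$. These include the open part of the conjecture of Milojevi\'{c} and Sudakov, and we have not computed $t_0$. Note also that \corref{ksums} is asymptotic and requires $p<t$, so it does not address the conjecture of Ahlswede and Khachatrian.

The proofs compare coins of bias $p$ with coins of bias $1-p$. We sort the weights, cut them into blocks, and couple the two kinds of coins so that they differ at most once in each block. The underlying comparison of binomial distributions is related to Simmons's inequality \cite{pr}. The way we sum over blocks is the linear grouping trick from bin packing \cite{fl}. We also use random orderings as in Lubell's proof of Sperner's theorem \cite{lubell}, and Lindeberg's method of replacing one summand at a time.

\section{Couplings}
\label{sec:couplings}

Fix $1/2 \leq p < 1$ and $t > 1/2$, and put
\[
q = 1-p, \qquad \eta = 2p-1, \qquad \gamma = 2t-1.
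\]
Let $a_1 \geq \cdots \geq a_n \geq 0$ be weights with positive sum $W$. We do not require $W=1$, and we append zero weights whenever this is convenient. Write $[h] = \{1, \ldots, h\}$ and $W_I = \sum_{i \in I} a_i$.

Let the variables $X_i$ have parameter $p$, let the variables $X_i'$ have parameter $q$, and let all of them be independent. For $I \subset [n]$, define
\[
S_I = \sum_{i \in I} a_i X_i + \sum_{i \notin I} a_i X_i'.
\]
Since $W - S_{[n]}$ has the same distribution as $S_\emptyset$, setting $\theta = (1-t)W$ gives
\begin{equation}
\label{Delta}
\Delta := 2\,\PP(S_{[n]} \geq tW) - 1 = \PP(S_{[n]} \geq \theta + \gamma W) - \PP(S_\emptyset > \theta).
\end{equation}
We will bound $\Delta$ by passing from $S_{[n]}$ to $S_\emptyset$ in several stages. Each stage costs either some probability or some of the gap $\gamma W$ between the two thresholds.

Let $D(h)$ be the total variation distance between $(X_1, \ldots, X_h)$ and $(X_1', \ldots, X_h')$. For $J \subset I$ and $A \subset \mathbb{R}$, we have
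\begin{equation}
\label{tv}
\PP(S_I \in A) \leq \PP(S_{I \setminus J} \in A) + D(|J|).
\end{equation}

\begin{lemma}
\label{lem:tv}
For odd $h$, we have $D(h+1) = D(h) = 2\Maj_h(p) - 1$ and
\begin{equation}
\label{integral}
D(h) = h \binom{h-1}{(h-1)/2} \int_q^p \big(s(1-s)\big)^{(h-1)/2} \, ds.
\end{equation}
Moreover, $D(h) \leq \eta \sqrt{h}$ for every $h$.
\end{lemma}

\noindent \textbf{Proof.} The likelihood ratio at a vector with $\ell$ ones is $(p/q)^{2\ell - h}$. Hence, for every $h$,
\[
D(h) = \PP(\Bin(h,p) > h/2) - \PP(\Bin(h,q) > h/2).
\]
For odd $h$ this equals $2\Maj_h(p)-1$, and differentiating $\Maj_h$ gives \eqref{integral}. Passing from $h$ to $h+1$ lowers each of the two probabilities by $\binom{h}{(h+1)/2}(pq)^{(h+1)/2}$, so $D(h+1) = D(h)$. The last assertion follows from \eqref{integral} and the bound $\binom{2u}{u}4^{-u} \leq (2u+1)^{-1/2}$. \qed

\medskip

By \lref{tv}, inequality \eqref{main} is equivalent to $\Delta \leq D(m(t))$.

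\begin{lemma}
\label{lem:oneflip}
If $h \geq 1$ and $\eta \leq 1/(h+1)$, then there is a coupling of $K \sim \Bin(h,p)$ and $K' \sim \Bin(h,q)$ with $K' \leq K \leq K'+1$.
\end{lemma}

\noindent \textbf{Proof.} For $1 \leq \ell \leq h$, let $r(\ell) = \PP(K = \ell)/\PP(K' = \ell - 1)$. The hypothesis says that $p/q \leq 1 + 2/h$. For $1 \leq \ell < h$, it follows that
\[
\frac{r(\ell)}{r(\ell+1)} = \frac{q^2}{p^2} \left(1 + \frac{h+1}{\ell(h-\ell)}\right) \geq \frac{q^2}{p^2} \left(1 + \frac{2}{h}\right)^2 \geq 1.
\]
Thus the sequence $\PP(K = \ell) - \PP(K'+1 = \ell)$, for $0 \leq \ell \leq h+1$, changes sign once, from positive to negative. Its sum is zero, so $K'+1$ stochastically dominates $K$. Also, $K$ stochastically dominates $K'$. Generating $K$ and $K'$ from one uniform variable through their quantile functions gives both inequalities at once. \qed

\medskip

We use \lref{oneflip} as follows. Given a set $J$ of $h$ indices, order it uniformly at random, independently of $(K,K')$, and let $c_\ell$ be the sum of its first $\ell$ weights. We call $c_0 \leq \cdots \leq c_h$ the \textsl{chain} of $J$. Then $c_K$ is distributed as $\sum_{i \in J} a_i X_i$, and $c_{K'}$ is distributed as $\sum_{i \in J} a_i X_i'$.

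\section{Bounds from Domination}
\label{sec:domination}

The estimates in this section lose no probability, so they can be applied to weights that are extremal or nearly so. \lref{blocks} is the main tool for \tref{explicit}, and \lref{exact} handles one of the four cases of \tref{half}.

Write $U \preceq V$ if $\PP(U > x) \leq \PP(V > x)$ for all $x$. This relation is preserved when an independent variable is added to both sides. By \eqref{Delta} and \eqref{tv},
\begin{equation}
\label{head}
\text{if } S_{[n]} \preceq S_{[h]} + z \text{ for some constant } z < \gamma W, \text{ then } \Delta \leq D(h).
\end{equation}

\begin{lemma}
\label{lem:blocks}
Let $J \subset I$, and let $b$ be a positive integer with $\eta \leq 1/(b+1)$. Partition $J$ into blocks of size at most $b$, and let $z$ be the sum over the blocks of the largest weight in each block. Then $S_I \preceq S_{I \setminus J} + z$. In particular,
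\begin{equation}
\label{grouping}
S_I \preceq S_{I \setminus J} + \max_{i \in J} a_i + \frac{W_J}{b}.
\end{equation}
\end{lemma}

\noindent \textbf{Proof.} Apply \lref{oneflip} and the chain construction independently in each block. The difference $c_K - c_{K'}$ is zero or a single weight of the block, which proves the first assertion. For \eqref{grouping}, cut $J$ into consecutive blocks of size $b$, the last of which may be shorter. The largest weight in any block after the first is at most the average weight in the preceding block. \qed

\medskip

The mean of $S_I - S_{I \setminus J}$ is $\eta W_J$, so \eqref{grouping} wastes a fixed fraction of $W_J$. This is too much when $J$ contains a very large number of small weights. The next lemma avoids that loss.

\begin{lemma}
\label{lem:smooth}
Let $\eta \leq 1/2$ and $\lambda > 0$. If $J \subset I$ and $a_i \leq \lambda/2$ for all $i \in J$, then
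\[
S_I \preceq S_{I \setminus J} + \eta W_J + \lambda + \frac{3\eta}{\lambda^2} \sum_{i \in J} a_i^3.
\]
\end{lemma}

\noindent \textbf{Proof.} Let $\omega = \pi/\lambda$, and let $V$ be independent of all the coins, with density $\varphi(x) = (\omega/2) \cos \omega x$ on $[-\lambda/2, \lambda/2]$. We claim that for $0 < a \leq \lambda/2$,
\begin{equation}
\label{onestep}
V + aX_1 \preceq V + aX_1' + \delta, \qquad \text{where } \delta = \eta a \left(1 + \frac{3a^2}{\lambda^2}\right).
\end{equation}
Granting this, we add $V$ to $S_I$ and replace $X_i$ by $X_i'$ for one $i \in J$ at a time, using the same $V$ at every step. Removing $V$ from both sides at the end costs $\lambda$, because $|V| \leq \lambda/2$. This gives the lemma.

To prove \eqref{onestep}, note that $\delta < a$. Put $\alpha = (a+\delta)/2$ and $\beta = (a-\delta)/2$, so that $0 < \beta \leq \alpha < \lambda/2$. Given $x$, let $y = x - \alpha$ and $M(u) = \PP(|V - y| \leq u)$. Then
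\begin{equation}
\label{cdfdiff}
\PP(V + aX_1 \leq x) - \PP(V + aX_1' + \delta \leq x) = qM(\alpha) - pM(\beta).
\end{equation}
If $|y| \geq \lambda$, both terms vanish. Otherwise, for $0 \leq v < \lambda/2$, we have $|y \pm v| < 3\lambda/2$, and so
\[
\frac{\varphi(y+v) + \varphi(y-v)}{\cos \omega v} = \frac{\omega}{2} \sum_{\pm} \max\{\cos \omega y \pm \sin \omega y \tan \omega v, \, 0\}.
\]
The right side is an even convex function of $\tan \omega v$, so it is nondecreasing in $v$. Up to a constant factor, $M(u)/\sin \omega u$ is the average of this function over $[0,u]$ with weight $\cos \omega v$. Hence, $M(u)/\sin \omega u$ is nondecreasing on $(0, \lambda/2)$.

Consequently, \eqref{cdfdiff} is nonnegative if $q \sin \omega\alpha \geq p \sin \omega\beta$. By the addition formula, this condition is $\tan(\omega\delta/2) \geq \eta \tan(\omega a/2)$. With $u = \omega a/2 \leq \pi/4$, we have $u^2 \leq 3a^2/\lambda^2$, and therefore
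\[
\tan(\omega\delta/2) \geq \omega\delta/2 \geq \eta(u + u^3) \geq \eta \tan u. \eqno\square
\]

For the rest of this section and all of the next, $m$ is a large odd integer and we assume that
\begin{equation}
\label{critical}
\frac{1}{m+2} < \gamma \leq \frac{1}{m}, \qquad \frac{1}{m+3} < \eta \leq \gamma, \qquad a_1 + \cdots + a_{m+1} = m+1.
\end{equation}
The last condition is only a choice of scale. It implies that $a_i \leq 1$ for $i > m+1$. Define
\[
\sigma^2 = \sum_{i > m+1} a_i^2, \qquad \mu = \sqrt{\frac{2}{\pi m}}.
\]
Asymptotic notation refers to $m \to \infty$. It may depend on constants that have already been fixed, but it is uniform in $n$, $p$, $t$, and the weights. By \eqref{integral}, Stirling's formula, and \eqref{critical},
\begin{equation}
\label{estimates}
D(m) = (1+o(1))\mu, \qquad D(h) \leq \frac{\sqrt{h}}{m}, \qquad \frac{1}{m-1} \leq \eta + \frac{4}{m^2}.
\end{equation}
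Since $\eta \leq 1/m$, we may use \lref{blocks} with $b = m-1$.

\begin{lemma}
\label{lem:exact}
Fix $0 < \varepsilon < 1$ and $R \geq 1$. If $a_{m+2} \leq 1-\varepsilon$, $\sigma^2 \leq Rm$, and $m$ is sufficiently large, then $\Delta \leq D(m)$.
\end{lemma}

\noindent \textbf{Proof.} Let $\lambda = \varepsilon/4$ and $\zeta = \lambda^3/(3R)$. Split the indices $i > m+1$ into the set $J_1$ on which $a_i > \zeta$ and the set $J_2$ on which $a_i \leq \zeta$. Then
\[
W_{J_1} \leq Rm/\zeta \qquad \text{and} \qquad \sum_{i \in J_2} a_i^3 \leq \zeta R m.
\]
By \eqref{grouping} and \eqref{estimates}, replacing the coins in $J_1$ costs a shift of at most $1 - \varepsilon + \eta W_{J_1} + o(1)$. By \lref{smooth}, replacing those in $J_2$ costs at most $\eta W_{J_2} + 2\lambda$. Thus $S_{[n]} \preceq S_{[m+1]} + z$, where
\[
z \leq 1 - \frac{\varepsilon}{2} + \eta(W - m - 1) + o(1) = \eta W - \frac{\varepsilon}{2} + o(1) < \gamma W.
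\]
Now \eqref{head} and \lref{tv} give $\Delta \leq D(m+1) = D(m)$. \qed

\section{Bounds from Anticoncentration}
\label{sec:anticoncentration}

We show here that the weights not covered by \lref{exact} fall short of the optimum by a constant factor. \lref{spread} treats large $\sigma$. Lemmas~\ref{lem:quiet} and~\ref{lem:noisy} treat the case in which $a_{m+2}$ is close to the average of the weights before it. We continue to assume \eqref{critical}, and $C$ denotes an absolute constant that may change from line to line.

We need two standard facts. The first is the nonuniform Berry--Esseen inequality of Bikelis \cite{bikelis}. If $U$ is a sum of independent centered variables, each bounded by $\zeta$ in absolute value, and $U$ has variance $s^2 > 0$, then
\begin{equation}
\label{BE}
|\PP(U \geq y) - \PP(sZ \geq y)| \leq \frac{C\zeta}{s} \left(1 + \frac{|y|}{s}\right)^{-3}
\end{equation}
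for all $y$, where $Z$ is standard normal. By continuity, the same bound holds for $\PP(U > y)$.

The second is the Littlewood--Offord inequality of Erd\H{o}s \cite{erdos}. If $a_i \geq a > 0$ for all $i \in J$, then for all $x$ and all $\ell \geq 0$,
\begin{equation}
\label{LO}
\PP\Big(x \leq \sum_{i \in J} a_i X_i \leq x + \ell\Big) \leq \frac{C(1 + \ell/a)}{\sqrt{|J|}}.
\end{equation}
Indeed, at most $1 + \ell/a$ terms of the chain of $J$ lie in the interval, and $\Bin(|J|,p)$ takes each value with probability at most $C/\sqrt{|J|}$.

\begin{lemma}
\label{lem:spread}
There is an absolute constant $R \geq 1$ such that $\Delta \leq \mu/2$ whenever $\sigma^2 \geq Rm$ and $m$ is sufficiently large.
\end{lemma}

\noindent \textbf{Proof.} Let $J = \{i : a_i \leq 100\}$ and $I = [n] \setminus J$. Then $J$ contains every $i > m+1$, and $|I| \leq (m+1)/100$. The sums $\sum_{i \in J} a_i(X_i - p)$ and $\sum_{i \in J} a_i(X_i' - q)$ have the same variance, which is at least $pq\sigma^2$. Apply \eqref{BE} to both. Since $\eta W_J \leq \gamma W$, we obtain
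\[
\PP(S_{[n]} \geq \theta + \gamma W) \leq \PP(S_I > \theta) + C/\sigma.
\]
By \eqref{Delta}, \eqref{tv}, and \eqref{estimates}, it follows that $\Delta \leq \sqrt{m+1}/(10m) + C/\sqrt{Rm}$. This is at most $\mu/2$ if $R$ is large. \qed

\medskip

The next lemma replaces the small coins while moving the threshold by exactly their change in mean.

\begin{lemma}
\label{lem:replace}
Let $J = \{N+1, \ldots, n\}$ and $T = \sum_{i \leq N} a_i X_i$. If $a_N > 0$, then for all $x$,
\[
\PP(S_{[n]} \geq x) \leq \PP(S_{[N]} \geq x - \eta W_J) + C \sup_y \PP(y \leq T \leq y + a_N).
\]
If $a_N = 0$, the inequality holds without the last term.
\end{lemma}

\noindent \textbf{Proof.} The second assertion is trivial, so let $\zeta = a_N > 0$. Put $U = \sum_{i \in J} a_i(X_i - p)$ and $U' = \sum_{i \in J} a_i(X_i' - q)$, let $s^2$ be their common variance, and define
\[
e(y) = |\PP(U \geq y) - \PP(U' \geq y)|.
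\]
The two probabilities that we are comparing differ by at most $\mathbb{E}\, e(x - pW_J - T)$. If $s \geq \zeta$, then $e(y) \leq C(\zeta/s)(1+|y|/s)^{-3}$ by \eqref{BE}. If $s < \zeta$, then $e(y) \leq \min\{1, \zeta^2/y^2\}$ by Chebyshev's inequality. In both cases, the suprema of $e$ over the intervals $[j\zeta, (j+1)\zeta]$ with $j \in \mathbb{Z}$ have sum at most $C$. The lemma follows on splitting the expectation according to these intervals. \qed

\medskip

Now fix $0 < \varepsilon \leq 1/1000$, and suppose that $a_{m+2} > 1-\varepsilon$. The first $m+1$ weights all exceed $1-\varepsilon$, and their total excess is $\varepsilon(m+1)$. Hence, fewer than $2\varepsilon(m+1)$ of them exceed $3/2$. Define
\[
H = \{ i : 2\varepsilon(m+1) < i \leq m-1 \}, \qquad h = |H|.
\]
All weights in $H$ lie in $(1-\varepsilon, 3/2]$, and $(1-3\varepsilon)m \leq h \leq m-1$ for large $m$. Let $c_0, \ldots, c_h$ be the chain of $H$, let $K$ and $K'$ be as in \lref{oneflip}, and put $Y = \sum_{i \notin H} a_i X_i'$. We take the chain, the pair $(K,K')$, and $Y$ to be independent.

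The variables $c_K + Y$ and $c_{K'} + Y$ are distributed as $S_H$ and $S_\emptyset$. By Stirling's formula, for large $m$,
\begin{equation}
\label{mode}
\rho := \max_\ell \PP(K' = \ell) = (1+o(1))\sqrt{\frac{2}{\pi h}} \leq (1+2\varepsilon)\mu.
\end{equation}

The next proof is where the strict inequality $\gamma > 1/(m+2)$, which excludes a majority of $m+2$ votes, comes into play.

\begin{lemma}
\label{lem:quiet}
There is an absolute constant $\kappa > 0$ with the following property. Fix $0 < \varepsilon \leq 1/1000$. If $a_{m+2} > 1-\varepsilon$, $\sigma^2 < \kappa m$, and $m$ is sufficiently large, then $\Delta \leq 4\mu/5$.
\end{lemma}

\noindent \textbf{Proof.} Let $L$ be a positive integer to be chosen, and set
\[
\kappa = \frac{1}{1000L^2}, \qquad N = m+1+\left\lceil \frac{m}{1000} \right\rceil + L, \qquad J = \{N+1, \ldots, n\}.
\]
Since $(i-m-1)a_i^2 \leq \sigma^2$ for $i > m+1$, the $L$ weights $a_{N-L+1}, \ldots, a_N$ are at most $1/L$. Their contribution to $T = \sum_{i \leq N} a_i X_i$ thus lies in $[0,1]$.

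Suppose that $a_N > 0$, and condition on all coins other than these $L$ and those in $H$. For $T$ to lie in a given interval of length $a_N$, the contribution of $H$ must lie in a given interval of length $2$. Once that contribution is known, the contribution of the $L$ small weights must lie in a given interval of length $a_N$. Two applications of \eqref{LO} bound the probability by $C/\sqrt{mL}$. We choose the absolute constant $L$ so that the error term in \lref{replace} is at most $\mu/10$. If $a_N=0$, there is no error term.

For large $m$ we have $|[N] \setminus H| \leq m/250$, so $D(|[N] \setminus H|) \leq \mu/10$ by \eqref{estimates}. Writing $g = \gamma W - \eta W_J$, we deduce from \lref{replace} and \eqref{tv} that
\begin{equation}
\label{quietreduce}
\Delta \leq \PP(S_H \geq \theta + g) - \PP(S_\emptyset > \theta) + \mu/5.
\end{equation}
Let $a = a_{m+2}$. By \eqref{critical},
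\begin{equation}
\label{light}
g \geq \gamma W_{[N]} \geq \gamma(m+2)a > a.
\end{equation}

The difference of the two probabilities in \eqref{quietreduce} is at most the probability that $c_{K'} + Y \leq \theta$ and $c_K + Y \geq \theta + g$. On this event $K = K'+1$, and the step $[c_{K'}, c_{K'+1}]$ of the chain contains the interval $[\theta - Y, \theta - Y + g]$.

Condition on the chain and on all coins in $Y$ except $X_{m+2}'$. The two values of $X_{m+2}'$ give two intervals of length $g$, one a translate of the other by $a$. By \eqref{light}, they overlap in an interval of positive length. If each were contained in a step of the chain, then both would be contained in the same step, whose length would be at least $g + a > 2(1-\varepsilon) > 3/2$. No step is that long.

Hence, the event requires one particular value of $X_{m+2}'$ and one particular value of $K'$, so its probability is at most $p\rho$. By \eqref{mode}, this is at most $3\mu/5$ for large $m$, and \eqref{quietreduce} completes the proof. \qed

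\begin{lemma}
\label{lem:noisy}
For every $\kappa > 0$ there are constants $0 < \varepsilon \leq 1/1000$ and $\nu > 0$ such that $\Delta \leq (1-\nu)\mu$ whenever $a_{m+2} > 1-\varepsilon$, $\sigma^2 \geq \kappa m$, and $m$ is sufficiently large.
\end{lemma}

\noindent \textbf{Proof.} Put $\xi = \sqrt{\kappa}/10$ and $\nu = (1 - e^{-2\xi^2})/8$. Choose $0 < \varepsilon \leq 1/1000$ with $2\varepsilon + 3\sqrt{\varepsilon} \leq \nu$. Let $N = \Lambda m$, where the integer $\Lambda \geq 2$ depends only on $\nu$ and is so large that, by \eqref{LO}, the error term in \lref{replace} is at most $\nu\mu$. Since $\gamma \geq \eta$, that lemma gives
\begin{equation}
\label{noisy1}
\PP(S_{[n]} \geq \theta + \gamma W) \leq \PP(S_{[N]} \geq \theta + \eta W_{[N]}) + \nu\mu.
\end{equation}

Next, let $j = \lfloor (1+\varepsilon)m \rfloor$ and $J = \{j+1, \ldots, N\}$. We have $W_J \leq \Lambda m$, so \eqref{grouping} and \eqref{estimates} yield $S_{[N]} \preceq S_{[j]} + z$ with $z = a_{j+1} + \eta W_J + o(1)$. On the other hand, $a_{j+1} \leq 1$, and hence
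\[
\eta W_{[j]} \geq \frac{m+1+(j-m-1)a_{j+1}}{m+3} = 1 + \varepsilon a_{j+1} - o(1) \geq a_{j+1} + \varepsilon - o(1).
\]
Thus $z < \eta W_{[N]}$ for large $m$, and the probability on the right of \eqref{noisy1} is at most $\PP(S_{[j]} > \theta)$. Also $|[j] \setminus H| \leq 4\varepsilon m$ for large $m$, so $D(|[j] \setminus H|) \leq 3\sqrt{\varepsilon}\,\mu$. By \eqref{Delta} and \eqref{tv},
\begin{equation}
\label{noisy2}
\Delta \leq \PP(S_H > \theta) - \PP(S_\emptyset > \theta) + (\nu + 3\sqrt{\varepsilon})\mu.
\end{equation}

Let $\tau$ be the index with $c_\tau \leq \theta - Y < c_{\tau+1}$, and put $\tau = \infty$ if there is none. Because $K \leq K'+1$, the difference of the two probabilities in \eqref{noisy2} is at most $\PP(K' = \tau)$. Note that $\tau$ is independent of $K'$.

We show that $\tau$ is often far from the mode of $K'$. The steps of the chain have length at most $3/2$. Given the chain and the coins $X_i'$ with $i \leq m+1$, the event $|\tau - qh| \leq \xi\sqrt{m}$ therefore confines $\sum_{i > m+1} a_i X_i'$ to an interval of length $4\xi\sqrt{m}$. This sum has weights at most $1$ and variance $pq\sigma^2 \geq \kappa m/5$. By \eqref{BE}, the event has probability at most
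\[
\frac{4\xi\sqrt{m}}{\sqrt{2\pi\kappa m/5}} + o(1) < \frac{1}{2}.
\]
If $|\ell - qh| > \xi\sqrt{m}$, then $\PP(K' = \ell) \leq (e^{-2\xi^2} + o(1))\rho$ by the de Moivre--Laplace local limit theorem, since $pqh \leq m/4$. Together with \eqref{mode}, these estimates give
\[
\PP(K' = \tau) \leq \left(\frac{1 + e^{-2\xi^2}}{2} + o(1)\right)\rho \leq (1 - 4\nu + 2\varepsilon + o(1))\mu.
\]
Substituting into \eqref{noisy2}, we obtain $\Delta \leq (1 - 2\nu + o(1))\mu$. \qed

\section{Proof of \tref{explicit}}
\label{sec:explicitproof}

Only \lref{tv} and \lref{blocks} are needed here, and we no longer assume \eqref{critical}.

\medskip

\noindent \textbf{Proof of \tref{explicit}.} Let $W = 1$, and append zeros so that $n \equiv -1 \pmod B$. Leave the first $B-1$ indices aside, and cut the remaining ones into the blocks $\{jB, \ldots, jB + B - 1\}$ with $j \geq 1$. The largest weight in the $j$th block is $a_{jB}$, which is at most the average of $a_{(j-1)B+1}, \ldots, a_{jB}$. Hence,
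\[
\sum_{j \geq 1} a_{jB} \leq \frac{1}{B} < \gamma.
\]
As $\eta \leq 1/(B+1)$, \lref{blocks} gives $S_{[n]} \preceq S_{[B-1]} + 1/B$, and \eqref{head} gives $\Delta \leq D(B-1)$. Finally, $B-1 = \lfloor 1/\gamma \rfloor$ equals $m(t)$ or $m(t)+1$. By \lref{tv}, we have $D(B-1) = 2\Maj_{m(t)}(p) - 1$, which proves \eqref{main}. \qed

\section{Proof of \tref{half}}
\label{sec:halfproof}

We combine the four cases and then deduce the two corollaries.

\medskip

\noindent \textbf{Proof of \tref{half}.} Take $R$ from \lref{spread} and $\kappa$ from \lref{quiet}, and then take $\varepsilon$ and $\nu$ from \lref{noisy}. Choose an odd integer $m_0 \geq 3$ such that, for all odd $m \geq m_0$, Lemmas~\ref{lem:exact}, \ref{lem:spread}, \ref{lem:quiet}, and~\ref{lem:noisy} apply with these constants and
\[
D(m) \geq \max\{4/5, \, 1-\nu\}\,\mu
\]
under \eqref{critical}. This is possible by \eqref{estimates}. Set $t_0 = 1/2 + 1/(2m_0)$.

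Let $1/2 < t \leq t_0$ and $1/2 \leq p \leq t$. Then $m = m(t) \geq m_0$ and $1/(m+2) < \gamma \leq 1/m$. The integer $B$ in \tref{explicit} is at most $m+2$, so that theorem applies if $\eta \leq 1/(m+3)$. Otherwise, we may scale the weights so that \eqref{critical} holds.

If $a_{m+2} \leq 1-\varepsilon$, we use \lref{exact} when $\sigma^2 \leq Rm$ and \lref{spread} when $\sigma^2 > Rm$. If $a_{m+2} > 1-\varepsilon$, we use \lref{quiet} when $\sigma^2 < \kappa m$ and \lref{noisy} when $\sigma^2 \geq \kappa m$. In each case $\Delta \leq D(m)$, which is \eqref{main}.

Equality is attained by $m$ equal weights, so \conjref{csoka} holds for $1/2 \leq p \leq t$. For $p < 1/2$, it holds because an intersecting family has $p$-biased measure at most $p$ \cite{fflo}, and one nonzero weight attains this bound. \qed

\medskip

\noindent \textbf{Proof of \corref{mean}.} Fix the weights. The event $\sum_i a_i X_i < p$ is the same as $\sum_i a_i(1-X_i) > 1-p$. The latter sum takes finitely many values, so this event is also the same as $\sum_i a_i(1-X_i) \geq t$ for every $t$ slightly greater than $1-p$. For such $t$, we have $t \leq t_0$ and $m(t) = m$. By \tref{half}, applied with parameter $1-p$, the event has probability at most $\Maj_m(1-p) = 1 - \Maj_m(p)$. Since $(m-1)/(2m) < p < 1/2$, equality holds for $m$ equal weights. \qed

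\medskip

\noindent \textbf{Proof of \corref{ksums}.} With $m(t)$ equal weights and all others zero, the proportion tends to $\Maj_{m(t)}(p)$. For the upper bound, fix $p' \in (p,t]$, and suppose that a proportion $\alpha$ of the $k$-element subsets have sum at least $t$. The weights are nonnegative, so the corresponding proportion of $\ell$-element subsets is at least $\alpha$ for every $\ell \geq k$. By \tref{half},
\[
\alpha \, \PP(\Bin(n,p') \geq k) \leq \Maj_{m(t)}(p').
\]
The probability on the left tends to $1$ as $n \to \infty$. Letting $p'$ decrease to $p$ finishes the proof. \qed

\end{document}
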